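# Model free Itô integration of square integrable integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the model free Itô integral of Perkowski and Prömel from càdlàg integrands to all measurable adapted integrands that are square integrable with respect to the quadratic variation. For typical price paths, the integral is the uniform limit of the gains of one sequence of simple strategies, and it satisfies a two-sided version of Itô's isometry. The main tool is a non-anticipating substitute for passing to a subsequence. It also aggregates the Itô integrals of any predictable integrand under all continuous semimartingale measures, without the continuum hypothesis. Finally, we show that the extension is impossible for Vovk's original outer measure.

## 1. Introduction

In Vovk's approach to mathematical finance [12], a property holds for *typical price paths* if the indicator of its failure can be superhedged at arbitrarily small cost. Working with a variant $\overline P$ of Vovk's outer measure, Perkowski and Prömel [9, Theorem 3.5] constructed the integral $\int H\,dS$ against typical continuous paths, for adapted càdlàg $H$. Their estimates require uniform approximation of the integrand. In [9, Remark 3.8] they leave open the extension to the classical domain of the Itô integral, that is, to measurable adapted $H$ with
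$$[H]_t:=\int_0^t H_s^\top\,d\langle S\rangle_s\,H_s<\infty .$$

We solve this problem in every dimension, with no further assumption on $H$.

- There are simple strategies $H^n$ such that, for typical price paths and all $t$ with $[H]_t<\infty$, we have $[H^n-H]_t\to0$ and the gains $H^n\cdot S$ converge uniformly on $[0,t]$. The limit does not depend on the choice of such a sequence (Theorem 4.2).
- The integral is continuous, and the condition $[H]_t<\infty$ cannot be relaxed (Theorem 4.3).
- For a continuous adapted process on any filtered measurable space and any predictable integrand, one progressively measurable process is a version of the Itô integral under every semimartingale measure for which that integral exists (Theorem 5.1). The proof uses only the usual axioms of set theory.

The first result cannot be obtained by extending the elementary integral by continuity, because step functions are not dense. It also fails for Vovk's original outer measure. One bounded deterministic integrand demonstrates both points (Theorem 6.2).

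Let us describe the difficulty. It is not hard to find simple strategies $K^n$ with $[K^n-H]_t\to0$ path by path. Under a fixed probability measure, one would now pass to a rapidly converging subsequence. Here the speed of convergence depends on the path and is known only in hindsight, so a subsequence chosen according to it is not a trading strategy. We instead let the index vary with time and trade $K^{\nu^n_t}_t$. At each rational time we make a list of guesses for the speed of convergence, based on the past. The lists are coupled so that, on every path, enough guesses are correct.

*Plan of the paper.* Section 2 recalls the outer measure and gives estimates for simple strategies. Section 3 constructs the indices $\nu^n$. Section 4 contains the model free integral, and Section 5 the aggregation theorem. Section 6 is devoted to the counterexample. Appendix A constructs the strategies $K^n$.

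*Earlier work on model free and pathwise integration.* Łochowski, Perkowski and Prömel [7] replaced the uniform distance on integrands by one built from $[\,\cdot\,]_T$, and also allowed jumps. Bartl, Kupper and Neufeld [1] treated Hilbert space valued paths, with a modified outer measure and prediction sets. In both papers the integrands belong to a closure of the step functions. Vovk [13] integrates càdlàg functions, and certain other functions whose discontinuities are suitably related to the price path.

Under model uncertainty, Bichteler [2] and Karandikar [4] aggregate the integrals of càdlàg integrands. Nutz [8] treats all predictable integrands by means of medial limits. These exist under the continuum hypothesis, but their existence is not provable in ZFC [5]. They have no general Borel replacement, since no Borel function identifies all limits in probability [3]. Theorem 5.1 removes the set-theoretic assumption from [8] for continuous integrators. We do not treat integrators with jumps.

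The coupling in Section 3 was suggested by Steel's theorem on descending sequences of Turing degrees [10], and it follows the logical pattern of Yablo's paradox [14]. No result from logic is used. Appendix A uses the exponential weights method [6, 11], and the wealth processes in Section 2.3 are of a kind familiar from [12, 13].

*Notation and conventions.* We fix $T>0$ and let $\Omega=C([0,T],\mathbb R^d)$, with coordinate process $S$ and raw filtration $(\mathcal F_t)$. An *integrand* is a jointly measurable adapted process with values in $\mathbb R^d$. It is progressively measurable, because $H_t(\omega)=H_t(\omega_{\cdot\wedge t})$. Processes and filtrations are extended as constants after $T$. We write $f_{s,t}=f_t-f_s$, $\|f\|_t=\sup_{s\le t}|f_s|$, $\mathbb N=\{1,2,\dots\}$ and $\inf\varnothing=\infty$.

## 2. Superhedging and typical price paths

### 2.1. The outer measure

A *step function* is a process $G=\sum_{k\ge0}g_k\mathbf 1_{(\tau_k,\tau_{k+1}]}$. Here $0=\tau_0<\tau_1<\cdots$ are stopping times, strictly increasing while finite, only finitely many of them are finite on each path, and $g_k$ is $\mathcal F_{\tau_k}$-measurable. If each $g_k$ is bounded, $G$ is a *simple strategy*. We set
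$$(G\cdot S)_t=\sum_k g_k^\top S_{\tau_k\wedge t,\tau_{k+1}\wedge t}.$$
A *wealth process* is a process $\lambda+G\cdot S$, with $\lambda$ constant and $G$ simple, that is non-negative for all $t$ and $\omega$. The outer measure of [9] is
$$\overline P(A)=\inf\Big\{\lambda>0:\ \text{there are wealth processes } Z^n \text{ with } Z^n_0=\lambda,\ \liminf_n Z^n_T\ge\mathbf 1_A\Big\}.$$
A property holds for typical price paths if it fails only on a $\overline P$-null set.

We use the following facts from [9, Remark 2.2, Lemmas 2.3 and 2.4, Proposition 2.6]. The set function $\overline P$ is countably subadditive. It dominates every local martingale measure on $\mathcal F_T$, and each null set is contained in a measurable null set. For wealth processes $Z^n$ with $Z_0^n\le\lambda$,
$$\overline P\big(\liminf_n\|Z^n\|_T\ge x\big)\le\lambda/x,\qquad x>0. \tag{1}$$

### 2.2. Quadratic variation

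Let $\pi^m$ consist of the stopping times $\sigma^m_0=0$ and $\sigma^m_{k+1}=\inf\{t\ge\sigma^m_k:|S_t-S_{\sigma^m_k}|=2^{-m}\}$. Put
$$V^m_t=\sum_k \big(S_{\sigma^m_k\wedge t,\sigma^m_{k+1}\wedge t}\big)^{\otimes2}.$$
If $V^m$ converges uniformly on $[0,t]$, we denote the limit by $\langle S\rangle$. It is continuous and has positive semidefinite increments.

By [9, Corollary 3.6] and summation by parts, typical price paths satisfy $\|V^m-\langle S\rangle\|_T=O(2^{-m}\sqrt{\log m})$. In particular,
$$\Gamma:=1+\sup_m2^{m/2}\|V^m-\langle S\rangle\|_T<\infty\quad\text{for typical price paths.} \tag{2}$$

Let $G$ be an integrand. If $V^m$ converges uniformly on $[0,t]$, define
$$[G]_t=\int_0^tG_s^\top\gamma_sG_s\,d\operatorname{tr}\langle S\rangle_s,\qquad \gamma=\frac{d\langle S\rangle}{d\operatorname{tr}\langle S\rangle}.$$
Otherwise set $[G]_t=\infty$. The process $[G]$ is adapted, non-decreasing, and continuous on the interval where it is finite. On each path, $[\,\cdot\,]_t^{1/2}$ satisfies the triangle inequality.

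To define stopping times on all of $\Omega$, we use
$$[G]^\circ_t=\sup\{[G]_s:\ s\le t,\ [G]_s<\infty\}.$$
This process is adapted, since the supremum can be taken over rational $s$. All its paths are continuous with values in $[0,\infty]$, and it agrees with $[G]$ wherever $[G]$ is finite.

### 2.3. Estimates for simple strategies

**Lemma 2.1.** *Let $G$ be simple and $\eta\in(0,1/2]$. Its stopping times have a refinement $(\rho_l)$, with finitely many finite terms on each path, for which the increments $x_l(t)=(G\cdot S)_{\rho_l\wedge t,\rho_{l+1}\wedge t}$ satisfy $|x_l|\le\eta$ and*
$$\Big|\sum_lx_l(t)^2-[G]_t\Big|\le\eta\Gamma\quad\text{on }\{\Gamma<\infty\}. \tag{3}$$
*Moreover, there is a wealth process $Z(G,\eta)$, starting from $1$, with*
$$\log Z_t(G,\eta)\ge(G\cdot S)_t-(\tfrac12+\eta)[G]_t-\eta\Gamma\quad\text{on }\{\Gamma<\infty\}. \tag{4}$$

*Proof.* Let $|g_k|\le C_k$, and choose $m_k$ with $4(1+C_k)^22^{-m_k/2}\le\eta2^{-k-1}$. Subdivide $(\tau_k,\tau_{k+1})$ at the points of $\pi^{m_k}$. The resulting increments are bounded by $2C_k2^{-m_k}\le\eta$.

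The sum of their squares up to time $t$ differs from $g_k^\top V^{m_k}_{\tau_k\wedge t,\tau_{k+1}\wedge t}\,g_k$ only through the first subinterval, and by at most $4C_k^24^{-m_k}$. By (2), it differs from $[G]_{\tau_k\wedge t,\tau_{k+1}\wedge t}$ by at most $4C_k^22^{-m_k/2}\Gamma$. Summing over $k$ gives (3).

The product $Z_t=\prod_l(1+x_l(t))$ is a wealth process. Indeed, on $(\rho_l,\rho_{l+1}]$ it holds the position $Z_{\rho_l}G$, which is bounded by $(3/2)^l\max_{k\le l}C_k$. Now (4) follows from (3) and the inequality $\log(1+x)\ge x-x^2/2-|x|^3$ for $|x|\le1/2$. ∎

**Lemma 2.2.** *For simple strategies $G^n$ and $a,c>0$,*
$$\overline P\big(\exists t:\ \liminf_n\|G^n\cdot S\|_t\ge a,\ \limsup_n[G^n]_t\le c\big)\le2e^{-a^2/(2c)}, \tag{5}$$
$$\overline P\big(\exists t:\ \limsup_n\|G^n\cdot S\|_t\le a,\ \liminf_n[G^n]_t\ge c\big)\le a^2/c. \tag{6}$$

*Proof.* We may intersect both events with $\{\Gamma<\infty\}$. Put $\eta_n=1/(n+1)$ and $\lambda=a/c$. On the first event, the wealth processes
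$$Z^n=\tfrac12Z(\lambda G^n,\eta_n)+\tfrac12Z(-\lambda G^n,\eta_n)$$
satisfy $\liminf_n\|Z^n\|_T\ge\frac12e^{a^2/(2c)}$. So (1) gives (5).

For (6), let $b>a$ and $X=G^n\cdot S$, and take the refinement for $(G^n,\eta_n)$. The process
$$b^2-X^2+\sum_lx_l^2=b^2-2\sum_lX_{\rho_l}x_l,$$
stopped when $|X|$ reaches $b$, is a wealth process. On the second event, the limit inferior of its values at $t$ is at least $c$. Apply (1) and let $b\downarrow a$. ∎

## 3. A non-anticipating subsequence principle

In this section the filtered measurable space is arbitrary. Let $a_n$, $n\in\mathbb N$, be adapted processes with continuous non-decreasing paths, values in $[0,1]$, and $a_n(0)=0$. We think of $a_n(t)$ as the error accumulated up to time $t$ by the $n$th approximation.

**Definition 3.1.** A *block of rank $r\in\mathbb N$* is a triple $(\alpha,\beta,\kappa)$ of stopping times $\alpha\le\beta$ and an $\mathcal F_\alpha$-measurable integer $\kappa\ge r$, such that
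$$a_\kappa(\beta)-a_\kappa(\alpha)\le2\cdot4^{-r}.$$

**Proposition 3.2.** *There are families $\mathcal B_r$ of $4^r+2$ blocks of rank $r$, and step functions $\nu^n$ with values in $\{1,\dots,n\}$ on $(0,\infty)$, with the following property. Let $\omega$ and $t_0\in(0,T]$ satisfy $a_n(t_0,\omega)\to0$, and let $q\in\mathbb N$. Then for all large $n$, the interval $(0,t_0]$ splits into finitely many intervals $I$ such that:*

1. *each $I$ is assigned a block $(\alpha,\beta,\kappa)\in\mathcal B_r$ with $r\ge q$, where $I\subseteq(\alpha,\beta]$ and $\nu^n=\kappa$ on $I$;*
2. *each rank is assigned to at most two intervals.*

*Proof.* **Step 1: regular blocks.** Put $\rho_{r,k}=\inf\{t:a_r(t)\ge k4^{-r}\}$ for $k\ge0$. These stopping times increase strictly while finite, and are infinite for $k>4^r$. The *regular blocks* of rank $r$ are
$$(\rho_{r,k},\rho_{r,k+2},r),\qquad 0\le k\le4^r.$$
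Define $\psi_r(u)=\rho_{r,k+2}$ for $u\in[\rho_{r,k},\rho_{r,k+1})$, and $\psi_r(\infty)=\infty$. This map is non-decreasing, and $\psi_r(u)>u$ for finite $u$.

**Step 2: forecast blocks.** We add one more block of each rank. Let $D=\{s_1,s_2,\dots\}$ be the rationals in $(0,T)$, fix a bijection $R:D\times\mathbb N\to\mathbb N$, and put
$$e_n(t)=\sup_{m\ge n}a_m(t).$$

The construction runs in stages $n=1,2,\dots$, at each of which some points of $D$ *act*. Let $N^n_s$ be one plus the number of stages before $n$ at which $s$ has acted. If $s$ acts at stage $n$, it issues the *forecast block* of rank $r=R(s,N^n_s)$, given by
$$\alpha_r=s,\qquad\beta_r=\inf\{t\ge s:a_n(t)-a_n(s)\ge4^{-r}\},\qquad\kappa_r=n.$$
If the block of rank $r=R(s,j)$ is never issued, we take it to be the empty block $(s,s,r)$.

It remains to specify who acts at stage $n$. Let $U^n_q$ be the union of the intervals $[\alpha_r,\beta_r)$, $r\ge q$, issued before stage $n$. Put
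$$\varphi^n_q(u)=\inf\{v\ge u:v\notin U^n_q\}.$$
Define $\theta^n_q=0$ for $q>n$, and recursively
$$\theta^n_q=\psi_q\big(\varphi^n_q(\theta^n_{q+1})\big),\qquad q=n,n-1,\dots,1. \tag{7}$$
A point $t\in D$ with $N^n_t=j$ acts at stage $n$ if and only if $n\ge R(t,j)$ and every $s\in\{s_1,\dots,s_j\}$ with $s<t$ satisfies
$$\theta^n_j>s\qquad\text{or}\qquad e_n(t)<4^{-R(s,N^n_s)}. \tag{8}$$
The first requirement ensures $\kappa_r\ge r$. In particular, fewer than $n$ blocks are issued before stage $n$.

**Step 3: the process $\nu^n$.** Read (7) as a walk starting at time $0$ and passing through the levels $q=n,\dots,1$. At level $q$, as long as the current time lies in $[\alpha_r,\beta_r)$ for a block of rank $r\ge q$ issued before stage $n$, choose the least such $r$ and move to $\beta_r$. When no such block is available, move from the current time $u$ to $\psi_q(u)$ along the corresponding regular block. This ends level $q$ at time $\theta^n_q$.

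On each interval $(u,v]$ crossed by a move, let $\nu^n$ be the index $\kappa$ of the block used. After $\theta^n_1$, set $\nu^n=1$. Each forecast block is used at most once, and at most one regular block of each rank is used. Up to time $\theta^n_q$, only ranks $r\ge q$ occur.

We check by induction on $n$ that the event "$t$ acts at stage $n$" belongs to $\mathcal F_t$. Suppose this holds at all earlier stages. Let $\beta_r^n$ equal $\beta_r$ if block $r$ was issued before stage $n$, and $\alpha_r$ otherwise. Then $\beta^n_r$ is a stopping time, and $\{\alpha_r\le u<\beta^n_r\}\in\mathcal F_u$ for every stopping time $u$. Hence the walk moves between stopping times, and each block is chosen measurably at the start of its move. Thus $\nu^n$ is a step function and $\{\theta^n_j>s\}\in\mathcal F_s$. All conditions in the rule for $t$ are therefore $\mathcal F_t$-measurable. This completes the induction, and shows that the forecast blocks satisfy Definition 3.1.

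From now on $\omega$ is fixed. It remains to prove that, for each $q$, we have $\theta^n_q>t_0$ for all large $n$.

**Step 4: the limiting position.** The map $\varphi^n_q(u)$ is non-decreasing in $u$ and in $n$. Downward induction on $q$ shows that $\theta^n_q$ is non-decreasing in $n$. It is also non-increasing in $q$. Set
$$\theta_q=\lim_n\theta^n_q,\qquad t^*=\inf_q\theta_q.$$
If $t^*=\infty$ we are done. Otherwise we claim that
$$\theta_q>t^*\quad\text{for all }q. \tag{9}$$
For $t^*=0$, this follows from $\theta_q\ge\psi_q(0)>0$. For $t^*>0$, choose $k$ with $\rho_{q,k}<t^*\le\rho_{q,k+1}$. For large $n$ we have $\theta^n_{q+1}\ge\rho_{q,k}$, and so $\theta^n_q\ge\rho_{q,k+2}>t^*$.

By (9), it suffices to show $t^*\ge t_0$. Suppose that $t^*<t_0$. Call a point of $D$ *persistent* if it acts infinitely often.

**Step 5: for every $t\in D\cap(t^*,t_0)$, there is a persistent point in $(t^*,t]$.** Otherwise $N^n_s$ is eventually constant for each $s\in D\cap(t^*,t]$. Let $j$ be the final value of $N^n_t$, and consider the finitely many $s\in\{s_1,\dots,s_j\}$ with $s<t$.

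If $s\le t^*$, the first alternative in (8) holds for large $n$, by (9). If $s>t^*$, the second holds for large $n$, because its right-hand side is eventually constant and $e_n(t)\le e_n(t_0)\to0$. Thus $t$ acts at all late stages, a contradiction.

**Step 6: if $t^*<s<t<t_0$ and $s,t$ are persistent, then $[s,t]\subseteq[\alpha_r,\beta_r)$ for infinitely many $r$.** For large $j$ we have $\theta_j<s$ and $s\in\{s_1,\dots,s_j\}$. Since $N^n_t\to\infty$, at every sufficiently late stage $n$ at which $t$ acts, (8) forces
$$e_n(t)<4^{-r},\qquad r=R(s,N^n_s).$$
Let $m\ge n$ be the first stage from $n$ onwards at which $s$ acts. Then $N^m_s=N^n_s$, so the block issued has rank $r$. Since
$$a_m(t)-a_m(s)\le e_n(t)<4^{-r},$$
we get $\beta_r>t$. As $N^n_s\to\infty$, infinitely many ranks arise in this way.

**Step 7: conclusion.** By Step 5, fix a persistent $t\in(t^*,t_0)$. Let $q$ be arbitrary. By (9) and Step 5, there is a persistent $s$ with $t^*<s<t\wedge\theta_{q+1}$. For large $n$ we have $\theta^n_{q+1}>s$ and, by Step 6, $[s,t]\subseteq U^n_q$. Therefore
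$$\theta^n_q\ge\varphi^n_q(s)\ge t.$$
Since $q$ was arbitrary, $t^*\ge t$, a contradiction. ∎

## 4. Model free Itô integration

We start from an approximation without any rate, which is proved in Appendix A.

**Lemma 4.1.** *For every integrand $H$ there are bounded simple strategies $K^n$ such that $[K^n-H]_t(\omega)\to0$ whenever $[H]_t(\omega)<\infty$.*

Proposition 3.2 turns this into a sequence whose gains converge.

**Theorem 4.2.** *Let $H$ be an integrand. There are simple strategies $H^n$ and a predictable process $\int H\,dS$ such that, for typical price paths and all $t$ with $[H]_t<\infty$,*
$$[H^n-H]_t\to0\qquad\text{and}\qquad\Big\|H^n\cdot S-\int H\,dS\Big\|_t\to0. \tag{10}$$
*If $(G^n)$ is any sequence of simple strategies, then for typical price paths and all $t$,*
$$[G^n-H]_t\to0\quad\Longrightarrow\quad\liminf_n\Big\|G^n\cdot S-\int H\,dS\Big\|_t=0. \tag{11}$$
*In particular, on $\{t:[H]_t<\infty\}$ and for typical price paths, $\int H\,dS$ is continuous and does not depend on the sequence in (10).*

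*Proof.* Take $K^n$ from Lemma 4.1, apply Proposition 3.2 to $a_n=1\wedge[K^n-H]^\circ$, and define
$$H^n_t=K^{\nu^n_t}_t.$$
This is a simple strategy, because it switches finitely often among $K^1,\dots,K^n$.

We compare it with $K^m$ for large $m$. For a block $B=(\alpha,\beta,\kappa)$, define the simple strategy
$$G^{B,m}=\mathbf 1_{\{\kappa\le m\}}(K^m-K^\kappa)\mathbf 1_{(\alpha,\beta]}.$$
Consider the wealth processes
$$Y^m=\sum_{r\le m}8^{-r}\sum_{B\in\mathcal B_r}\Big(Z(2^rG^{B,m},\tfrac12)+Z(-2^rG^{B,m},\tfrac12)\Big).$$
Their initial values are at most $2\sum_r8^{-r}(4^r+2)<3$. By (1) and (2), typical price paths satisfy $\Gamma<\infty$ and $\liminf_m\|Y^m\|_T<\infty$. Fix such a path. Choose $C<\infty$ and an infinite set $M\subseteq\mathbb N$ with $\|Y^m\|_T\le C$ for all $m\in M$.

Let $t>0$ satisfy $[H]_t<\infty$. Then $a_n(t)\to0$, and there is $q_0$ such that $a_k=[K^k-H]$ on $[0,t]$ for all $k\ge q_0$. For $B\in\mathcal B_r$ with $r\ge q_0$, we have $\kappa\ge q_0$, so
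$$\lim_m[G^{B,m}]_t=\big[(H-K^\kappa)\mathbf 1_{(\alpha,\beta]}\big]_t\le2\cdot4^{-r}. \tag{12}$$
For $m\in M$ with $m\ge r$, inequality (4) gives
$$2^r\|G^{B,m}\cdot S\|_t\le\log(8^rC)+4^r[G^{B,m}]_t+\Gamma/2.$$
Hence there is $C'<\infty$, independent of $r$ and $B$, such that
$$\limsup_{m\in M}\|G^{B,m}\cdot S\|_t\le C'r2^{-r}. \tag{13}$$

Fix $q\ge q_0$, and let $n$ be large enough for the decomposition of $(0,t]$ in Proposition 3.2. By (12),
$$[H^n-H]_t\le4\sum_{r\ge q}4^{-r}.$$
For $m\ge n$, the processes $(K^m-H^n)\cdot S$ and $G^{B,m}\cdot S$ have the same increments within an interval assigned to $B$. There are finitely many intervals, and at most two for each rank. Thus (13) yields
$$\limsup_{m\in M}\|K^m\cdot S-H^n\cdot S\|_t\le4C'\sum_{r\ge q}r2^{-r}.$$
The set $M$ does not depend on $n$. Consequently, for all large $n$ and $n'$,
$$\|H^n\cdot S-H^{n'}\cdot S\|_t\le8C'\sum_{r\ge q}r2^{-r}.$$
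Since $q$ was arbitrary, $[H^n-H]_t\to0$ and $(H^n\cdot S)$ is uniformly Cauchy on $[0,t]$. Define $\int_0^tH\,dS=\lim_n(H^n\cdot S)_t$ wherever this limit exists in $\mathbb R$, and $0$ elsewhere. This process is predictable and satisfies (10).

Finally, suppose (11) fails on a path for which (10) holds. Then for some $t$ and some $k\in\mathbb N$,
$$[G^n-H^n]_t\to0\qquad\text{and}\qquad\liminf_n\|(G^n-H^n)\cdot S\|_t\ge1/k.$$
Letting $c\downarrow0$ in (5) shows that these paths form a null set for each $k$. ∎

The construction is purely pathwise. One rule, independent of $H$, computes the positions $H^n(\omega)$ up to time $t$ from the trajectories of $\omega$ and $H(\omega)$ up to time $t$.

**Theorem 4.3.** *The integral has the following properties. Identities are understood for typical price paths, at times when $[\,\cdot\,]$ is finite for the integrands involved.*

1. *It is linear in $H$. It agrees with $H\cdot S$ for step functions, and with the integral of [9, Theorem 3.5] for càdlàg integrands.*
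2. *(Model free Itô isometry.) For all $a,c>0$,*
$$\overline P\Big(\Big\|\int H\,dS\Big\|_T\ge a,\ [H]_T\le c\Big)\le2e^{-a^2/(2c)},$$
$$\overline P\Big(\Big\|\int H\,dS\Big\|_T\le a,\ c\le[H]_T<\infty\Big)\le a^2/c.$$
3. *Under every local martingale measure with $[H]_T<\infty$ almost surely, it is a version of the Itô integral.*
4. *Suppose that typical price paths satisfy $[H]_T<\infty$, $\lambda+\int H\,dS\ge0$ on $[0,T]$, and $\lambda+\int_0^TH\,dS\ge\mathbf 1_A$. Then $\overline P(A)\le\lambda$.*
5. *(Maximality of the domain.) Let $G^n$ be simple. For typical price paths and all $t$, if $G^n\to H$ in $d\operatorname{tr}\langle S\rangle$-measure on $[0,t]$ and $\sup_n\|G^n\cdot S\|_t<\infty$, then $[H]_t<\infty$.*

*Proof.* Part 2 follows from (10) and Lemma 2.2.

For part 1, linearity follows by applying (11) to linear combinations of the sequences in (10). If $H$ is a step function, the simple strategies $H\mathbf 1_{\{|H|\le n\}}$ eventually equal $H$ on each path, so (11) gives $\int H\,dS=H\cdot S$. If $H$ is càdlàg, take right-continuous step approximations $F^m$ with $\|F^m-H\|_T\le2^{-m}$, as in [9]. Values at the jump times do not affect $[\,\cdot\,]$, and $[F^m-H]_T\le4^{-m}\operatorname{tr}\langle S\rangle_T$. Apply part 2 and the Borel–Cantelli lemma on each set $\{\operatorname{tr}\langle S\rangle_T\le k\}$. This gives $F^m\cdot S\to\int H\,dS$ for typical price paths. By [9, Corollary 3.6], the same sequence converges to the integral defined there.

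Under a local martingale measure, $\langle S\rangle$ is the usual quadratic variation and (10) holds almost surely. The first convergence in (10) implies that $H^n\cdot S$ tends to the Itô integral in probability. This proves part 3.

For part 4, stop $\lambda+\varepsilon+H^n\cdot S$ when it reaches zero. This is a wealth process. For typical price paths, uniform convergence shows that it is not stopped when $n$ is large. Hence $\overline P(A)\le\lambda+\varepsilon$ for every $\varepsilon>0$.

In part 5, Fatou's lemma gives $[H]_t\le\liminf_n[G^n]_t$. The right-hand side is finite outside a null set, by (6) with $a\in\mathbb N$ and $c\to\infty$. ∎

**Remark 4.4.** Let $F^n$ and $F$ be integrands with $[\,\cdot\,]_T<\infty$ for typical price paths. By part 2, $[F^n-F]_T\to0$ in outer measure if and only if $\|\int F^n\,dS-\int F\,dS\|_T\to0$ in outer measure. Part 4 says that admitting all these integrals as hedges leaves $\overline P$ unchanged.

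Property (11) also gives the agreement with the rough path integral conjectured in [9, Remark 4.20].

**Corollary 4.5.** *Let $F$ be a continuous integrand. For typical price paths, whenever $F$ is controlled by the Itô rough path over $S$, in the sense of [9, Definition 4.6], its rough path integral equals $\int F\,dS$.*

*Proof.* By [9, Lemma 4.14 and Theorem 4.19], for typical price paths the rough integral of a continuous controlled path is the uniform limit of its left-point Riemann sums along $(\pi^m)$. For large $m$, these sums are the gains of the simple strategies
$$G^m=\sum_kF_{\sigma^m_k}\mathbf 1_{\{|F_{\sigma^m_k}|\le m\}}\mathbf 1_{(\sigma^m_k,\sigma^m_{k+1}]}.$$
We have $G^m_u\to F_u$ at every $u>0$, unless $S$ is constant on some interval $[u-h,u]$. The exceptional times lie in countably many intervals on which $\langle S\rangle$ is constant. So $[G^m-F]_T\to0$ by bounded convergence, and (11) applies. ∎

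## 5. Aggregation under model uncertainty

A general semimartingale measure may charge $\overline P$-null sets, so the next result needs a separate application of Proposition 3.2.

**Theorem 5.1.** *Let $X$ be a continuous adapted $\mathbb R^d$-valued process on an arbitrary filtered measurable space, and let $H$ be predictable. There is a progressively measurable process $J$ that is $\mathbb P$-indistinguishable from the Itô integral $\int H\,dX$, for every probability measure $\mathbb P$ under which $X$ is a semimartingale and $H$ is $X$-integrable.*

*In particular, on $\Omega$ the integral $\int_0^tH\,dS$ has a single Borel version for all these measures.*

*Proof.* Call such a process $J$ an *aggregator* of $H$. Define $[\,\cdot\,]$ as in Section 2.2, with $X$ in place of $S$. Under every semimartingale measure, $V^m$ converges uniformly almost surely to the usual quadratic variation [2, 4].

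Suppose that bounded predictable processes $K^n$ have aggregators and converge pointwise to $H$. Assume either that they are uniformly bounded, or that $K^n=H\mathbf 1_{\{|H|\le n\}}$. We claim that $H$ has an aggregator.

Apply Proposition 3.2 to $a_n=1\wedge[K^n-H]^\circ$. Pasting the increments of the given aggregators at the switching times of $\nu^n$ gives an aggregator $J^n$ of $K^{\nu^n}$. Put $J=\lim_nJ^n$ where this limit exists in $\mathbb R$, and $J=0$ elsewhere. No measure has been used so far.

Now fix $\mathbb P$ as in the statement, with canonical decomposition $X=X_0+M+A$. Dominated convergence gives $[K^n-H]_T\to0$ almost surely. For $B=(\alpha,\beta,\kappa)\in\mathcal B_r$, let
$$M^B=\int(K^\kappa-H)\mathbf 1_{(\alpha,\beta]}\,dM.$$
The exponential inequality for continuous local martingales gives
$$\mathbb P\big(\|M^B\|_T\ge r2^{-r},\ \langle M^B\rangle_T\le2\cdot4^{-r}\big)\le2e^{-r^2/4}.$$
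These bounds are summable over all blocks. Almost surely, the condition on $\langle M^B\rangle_T$ holds for all blocks of large rank. Hence $\|M^B\|_T\le r2^{-r}$ for all blocks of large rank $r$. By Proposition 3.2, for all large $q$,
$$\limsup_n\Big\|\int(K^{\nu^n}-H)\,dM\Big\|_T\le4\sum_{r\ge q}r2^{-r}.$$
So the left-hand side vanishes almost surely.

Since $\kappa\ge r$ for a block of rank $r$, we also have $\inf_{0<t\le T}\nu^n_t\to\infty$ almost surely. Dominated convergence then gives $\|\int(K^{\nu^n}-H)\,dA\|_T\to0$. This proves the claim.

The bounded predictable processes with an aggregator form a vector space. It contains the elementary processes and, by the claim, is closed under bounded pointwise convergence. By the monotone class theorem it contains all bounded predictable processes. The second case of the claim covers general $H$. ∎

## 6. Relation to Vovk's outer measure

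Vovk's original outer measure [12], as recalled in [9, Section 2.3], is
$$\overline Q(A)=\inf\Big\{\sum_iX^i_0:\ X^1,X^2,\dots\text{ wealth processes},\ \sum_iX^i_T\ge\mathbf 1_A\Big\}.$$
It satisfies $\overline P\le\overline Q$. We show that it cannot replace $\overline P$ in Theorem 4.2.

Let $d=1$ and $t_k=T(1-2^{-k})$. Throughout this section,
$$H=\sum_{k\ge0}(-1)^k\mathbf 1_{(t_k,t_{k+1}]},\qquad W_t=\sum_{k\ge0}(-1)^kS_{t_k\wedge t,t_{k+1}\wedge t}\quad(t<T).$$
The sum defining $W_t$ is finite. The next lemma produces a model in which $W$ is almost orthogonal to the gains of a given step function.

**Lemma 6.1.** *Let $G$ be a step function, $\omega_0\in\Omega$, $s=t_{2k_0}$, and $v,\eta>0$. There is a probability measure $\mathbb P$ under which $S=\omega_0$ on $[0,s]$ and $S$ is a martingale on $[s,T]$, with the following properties. Almost surely, $S$ is constant near $T$, its quadratic variation on $[s,T]$ equals $v$, and*
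$$\Big|\int_s^tH\,d\langle S\rangle\Big|\le\eta,\qquad\Big|\int_s^tGH\,d\langle S\rangle\Big|\le\eta,\qquad s\le t\le T. \tag{14}$$

*Proof.* Write $G=\sum_jg_j\mathbf 1_{(\tau_j,\tau_{j+1}]}$. We construct $S$ successively on the rounds $(t_{2k},t_{2k+2}]$, $k\ge k_0$. At the start of a round, the past determines the index $j$ with $\tau_j\le t_{2k}<\tau_{j+1}$, and the value $g_j$. Put
$$b=\frac{\eta2^{-j-2}}{1+|g_j|}.$$
Run $S$ as a time-changed Brownian motion that accumulates quadratic variation $b$ on each of $(t_{2k},t_{2k+1}]$ and $(t_{2k+1},t_{2k+2}]$. Freeze it for the rest of the round if $\tau_{j+1}$ occurs. Freeze it forever when the total quadratic variation since $s$ reaches $v$. By Galmarino's test, freezing the path at $\tau_{j+1}$ does not change that stopping time.

While $S$ moves in this round, $G=g_j$. Thus a complete round without freezing contributes zero to both integrals in (14), and any initial part of a round contributes at most $\eta2^{-j-2}$ in absolute value. For each $j$, at most one round is interrupted by $\tau_{j+1}$. Up to a given time, at most one further round contributes. The total is at most $\eta/2+\eta/4$, which proves (14).

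The martingale has quadratic variation at most $v$, so it extends continuously to $T$. On the extended path only finitely many $\tau_j$ are finite. If $v$ were not reached before $T$, all late rounds would be completed with the same $b>0$. This is impossible. ∎

**Theorem 6.2.** *For the integrand $H$ above, the following hold.*

1. *Every step function $G$ satisfies $\overline P([G-H]_T\ge\frac12,\ \langle S\rangle_T=1)=1$.*
2. *The set $A=\{\sup_{t<T}|W_t|=\infty\}$ satisfies $\overline P(A)=0$ and $\overline Q(A)=1$.*

Part 1 shows that $H$ is not a limit of step functions in outer measure, even after localizing the quadratic variation. It is therefore outside the domains of [7, 9]. Part 2 shows that, with respect to $\overline Q$, it has no continuous integral consistent with the elementary one.

*Proof.* Take $s=0$, $v=1$ and $\eta=1/4$ in Lemma 6.1. Under the resulting martingale measure,
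$$[G-H]_T\ge1-2\int_0^T GH\,d\langle S\rangle\ge\tfrac12$$
almost surely. This proves part 1.

For typical price paths, $[H]_T=\langle S\rangle_T<\infty$. Applying (11) to the constant sequences $G^n=H\mathbf 1_{(0,t_k]}$ gives $\int H\,dS=W$ on $[0,T)$. Hence $\overline P(A)=0$.

Now let $X=\sum_iX^i$ be a sum of wealth processes with $X_0<1$. We construct a path in $A$ with $X_T<1$.

*Claim.* Let $\delta\in(0,1/4)$, and let a path on $[0,s]$, $s=t_{2k}$, be given with $X_s=x<\infty$. Then it extends to $[0,s']$, for some $s'=t_{2k'}>s$, so that
$$\sup_{s\le t\le s'}|S_{s,t}|\le2\delta,\qquad W_{s,s'}\ge1-\delta,\qquad X_{s'}\le\frac{x+\delta}{1-3\delta}+\delta. \tag{15}$$

To prove this, set $v=\delta^3$ and $\eta=\delta v$. Split $X=U+L$, where $U=\sum_{i\le N}X^i$ and $N$ is so large that $L_s\le\delta^3e^{-1/v}$. Apply Lemma 6.1 to the simple strategy generating $U$. Under the resulting measure, $W$ is constant near $T$, so we may define
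$$\frac{d\mathbb P'}{d\mathbb P}=\exp\Big(\frac{W_{s,T}}v-\frac1{2v}\Big).$$
This is a probability density with second moment $e^{1/v}$.

Each $X^i$ is a non-negative $\mathbb P$-supermartingale on $[s,T]$, so $\mathbb P(L_T>\delta)\le\delta^2e^{-1/v}$. The Cauchy–Schwarz inequality gives $\mathbb P'(L_T>\delta)\le\delta$.

By Girsanov's theorem, $S$ has drift $v^{-1}\int_s^\cdot H\,d\langle S\rangle$ under $\mathbb P'$. By (14), the drifts of $S$ and $U$ are bounded by $\delta$, whereas the total drift of $W$ is $1$. The martingale parts of $S_{s,\cdot}$ and $W_{s,\cdot}$ have quadratic variation $v$. Each therefore exceeds $\delta$ in supremum norm with probability at most $v/\delta^2=\delta$.

Thus, with $\mathbb P'$-probability at least $1-3\delta$,
$$\sup_{t\ge s}|S_{s,t}|\le2\delta,\qquad W_{s,T}\ge1-\delta,\qquad L_T\le\delta.$$
Moreover, $U$ minus its drift is a local martingale bounded from below, so $\mathbb E'[U_T]\le x+\delta$. Since $U\ge0$, this event contains a path with $U_T\le(x+\delta)/(1-3\delta)$ that is constant from some time $t_{2k'}>s$ onwards. This proves the claim.

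Apply the claim repeatedly, with a summable sequence of values $\delta$ so small that the successive values of $X$ stay below a constant $c<1$. By (15), the resulting path extends continuously to $T$ and belongs to $A$. Each $X^i$ is continuous, so Fatou's lemma gives $X_T\le c$. Hence $X$ does not superhedge $\mathbf 1_A$, and $\overline Q(A)=1$. ∎

## Appendix A. Pathwise approximation by simple strategies

*Proof of Lemma 4.1.* Enumerate the deterministic step functions with rational values and rational jump times as $f_1,f_2,\dots$, allowing repetitions so that $|f_j|\le j$. Put $L_j=[f_j-H]^\circ$. If $[H]_t<\infty$, then
$$\inf_jL_j(t)=0. \tag{16}$$
Indeed, $[H\mathbf 1_{\{|H|>k\}}]_t\to0$, and the $f_j$ are dense in $L^2([0,t],d\operatorname{tr}\langle S\rangle;\mathbb R^d)$.

Fix $n$ and define
$$\tau_k=\inf\Big\{u:\sum_{j\le n}L_j(u)\ge k/n\Big\}\quad(0\le k\le n^5),\qquad w(u)=\sum_{j\le n}e^{-nL_j(u)}.$$
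On $(\tau_k,\tau_{k+1}]$, for $k<n^5$, let
$$K^n=\sum_{j\le n}p_{k,j}f_j,\qquad p_{k,j}=e^{-nL_j(\tau_k)}/w(\tau_k).$$
Set $K^n=0$ after $\tau_{n^5}$. This is a simple strategy bounded by $n$.

Suppose $[H]_t<\infty$. For large $n$,
$$\sum_{j\le n}L_j(t)\le2n[H]_t+2n^3\operatorname{tr}\langle S\rangle_t<n^4,$$
so $\tau_{n^5}>t$. For $\tau_k<t$, put $\Delta_{k,j}=L_j(\tau_{k+1}\wedge t)-L_j(\tau_k)\in[0,1/n]$. Since $e^{-x}\le1-x/2$ on $[0,1]$,
$$\frac{w(\tau_{k+1}\wedge t)}{w(\tau_k)}=\sum_jp_{k,j}e^{-n\Delta_{k,j}}\le\exp\Big(-\frac n2\sum_jp_{k,j}\Delta_{k,j}\Big).$$
Multiply these inequalities over $k$. By convexity of the quadratic form $x\mapsto x^\top\gamma_sx$, we obtain
$$[K^n-H]_t\le\sum_{k,j}p_{k,j}\Delta_{k,j}\le\frac2n\log\frac{n}{w(t)}\le2\min_{j\le n}L_j(t)+\frac{2\log n}n.$$
The right-hand side tends to zero by (16). ∎
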